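\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\e}{\epsilon}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\Li}{\operatorname{Li}}

\title{Celestial Amplitudes of Massless $\phi^4$ Theory\\ at Three and Four Loops, and Their All-Loop Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the on-shell four-point amplitude of massless $\phi^4$ theory in four dimensions, and its Mellin transform to the celestial sphere, at three and four loops. The dependence on the cross ratio and on the conformal weights is exact. The calculation rests on a formula that reduces the on-shell Fourier transform of a conformal four-point function to a one-dimensional spectral integral, whose densities we find in closed form. We test the three-loop result against unitarity at every nonzero spin. Finally we settle the all-loop form proposed by Banerjee, Banerjee, Bhatkar and Jain. At $L$ loops it holds for the three highest derivatives of the delta function of the total weight, and it fails at the fourth for every $L\ge3$, by a term that we give explicitly.
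\end{abstract}

\section{Introduction and Summary}

A Mellin transform in the energies turns a massless scattering amplitude in four dimensions into a correlator of primaries on the celestial sphere \cite{PSS}. For scalars the weights are $h_j=\bar h_j=(1+i\lambda_j)/2$. Poincar\'e symmetry fixes the four-point correlator up to one function of the real cross ratio $z$ and of $\Lambda=\sum_j\lambda_j$, so this function carries all the dynamics.

Banerjee, Banerjee, Bhatkar and Jain \cite{BBBJ} began the study of its loop corrections. In massless $\phi^4$ theory they found, through two loops, derivatives of $\delta(\Lambda)$ multiplied by one universal function of $z$ and $\Lambda$. They extended this form to the leading logarithms at every order and asked whether it gives the entire amplitude.

Loop corrections have since been studied in gauge theory and gravity \cite{loops}, and the analytic structure in $\Lambda$ has been related to effective field theory and to leading-logarithmic running \cite{analytic}. For $\phi^4$ theory, the two-loop amplitude was transformed to null infinity in \cite{LLY}. The leading and subleading logarithms were derived at all loops from unitarity in \cite{CMMS,AGMMS}, starting from an ansatz polynomial in $\ln(-s)$, $\ln(-t)$ and $\ln(-u)$. Individual three-loop integrals are known, including the on-shell tetrahedron \cite{HSS} and the single-scale integrals of \cite{GHHS,BC}. We know of no earlier computation of the full amplitude beyond two loops, in either basis.

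In this paper we go to four loops. Let $\lambda_R=16\pi^2g$ be the $\MS$ coupling at the scale $\mu$, and let $h=\sum_jh_j$. For the process $12\to34$, where $z>1$, the Mellin amplitude is
\begin{equation}\label{T}
\tilde{\mathcal T}=-8\pi^5\lambda_R\Big(\frac\mu2\Big)^{i\Lambda}\delta(|z-\bar z|)\,[z(z-1)]^{2/3}\prod_{i<j}|z_{ij}|^{2(h/3-h_i-h_j)}\;\cG(\Lambda,z).
\end{equation}
Our main result is
\begin{equation}\label{main}
\begin{split}
\cG={}&f_0\sum_{L=0}^4g^LP_L(\hat\ell)\,\delta(\Lambda)\\
&+6\int_0^1d\xi\,(f_\xi-f_0)\Big[g^3\sigma_3(\xi)\,\hat\ell+g^4\big(3\sigma_3(\xi)\,\hat\ell^{\,2}+\sigma_4(\xi)\,\hat\ell\,\big)\Big]\delta(\Lambda)+O(g^5).
\end{split}
\end{equation}
Here $\hat\ell=-2i\partial_\Lambda$ acts only on the delta function, and
\begin{equation}\label{fxi}
f_\xi(\Lambda,z)=\frac16\sum_{j\ne k}(-\hat s_k-\xi\hat s_j-i0)^{-i\Lambda/2},\qquad
(\hat s_1,\hat s_2,\hat s_3)=\frac{(1-z,\,-1,\,z)}{[z(z-1)]^{1/3}} .
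\end{equation}
The densities $\sigma_3$ and $\sigma_4$ are the polylogarithms \eqref{s3} and \eqref{s4}, and the polynomials $P_L$ are listed in \eqref{PL}. We do not evaluate the number $c_4=P_4(0)$. It carries no kinematic dependence and disappears from \eqref{main} if $g+c_4g^5$ is used as the coupling.

The function $f_0$ is the universal factor of \cite{BBBJ}, with the phase of the timelike channel restored. The second line of \eqref{main} is a new structure, and the renormalization group carries it to all higher orders. We show that at $L$ loops the proposed form holds for the terms in $\delta^{(L)}$, $\delta^{(L-1)}$ and $\delta^{(L-2)}$, and fails for $\delta^{(L-3)}$ whenever $L\ge3$. The first two corrections are given for all $L$ in \eqref{allL}.

Section \ref{sec:basis} sets up the Mellin transform. Section \ref{sec:amp} derives the amplitude, section \ref{sec:unit} discusses unitarity, and section \ref{sec:all} treats all loop orders. We conclude in section \ref{sec:concl}. The integrals are evaluated in two appendices.

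\section{Conformal basis and the Mellin transform}\label{sec:basis}

We write $p_j=\pm E_j(1+|z_j|^2,\,z_j+\bar z_j,\,-i(z_j-\bar z_j),\,1-|z_j|^2)$, with opposite signs for incoming and outgoing particles, and define
\begin{equation}
\tilde{\mathcal T}=\prod_{j=1}^4\int_0^\infty dE_j\,E_j^{i\lambda_j}\;(2\pi)^4\delta^4\Big(\sum_jp_j\Big)\,\cM,\qquad \cM=-\lambda_R\cF .
\end{equation}
The invariants $s_i=(p_i+p_4)^2$ are $(s_1,s_2,s_3)=(u,t,s)$, and $z=z_{12}z_{34}/(z_{13}z_{24})=-s/t$. Set $Q^6=stu$, so that $s_i=Q^2\hat s_i$. From $|(p_i+p_j)^2|=4E_iE_j|z_{ij}|^2$ we get
\begin{equation}
E_j=\frac Q2\,\frac{\prod_{a<b}|z_{ab}|^{1/3}}{\prod_{a\neq j}|z_{aj}|}.
\end{equation}
Three of the energy integrals turn $\prod_j(dE_j/E_j)\,\delta^4(\sum p)$ into $(dQ/Q)\,\delta(\det p_j^\mu)$, where $|\det p_j^\mu|=t^2|z-\bar z|/4$. This gives the covariant form \eqref{T} for any $\cF$, with
\begin{equation}
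\cG(\Lambda,z)=\int_0^\infty\frac{dQ}{2\pi Q}\Big(\frac Q\mu\Big)^{i\Lambda}\cF .
\end{equation}

The logarithms that will appear are
\begin{equation}
\ell_{kj}(\xi)=\ln\frac{-s_k-\xi s_j-i0}{\mu^2},\qquad \ell_k=\ell_{kj}(0).
\end{equation}
The transform replaces $\ln(Q^2/\mu^2)$ by $\hat\ell$, and $(\hat\ell+c)^n\delta(\Lambda)=e^{-ic\Lambda/2}\,\hat\ell^{\,n}\delta(\Lambda)$ for any complex $c$. Hence
\begin{equation}\label{rule}
\frac16\sum_{j\ne k}\ell_{kj}(\xi)^n\ \longmapsto\ f_\xi(\Lambda,z)\,\hat\ell^{\,n}\delta(\Lambda).
\end{equation}
We call a term \emph{single-channel} if it has the form $\sum_kP(\ell_k)$ with $P$ a polynomial. By \eqref{rule}, such terms are exactly those whose transform is $f_0$ times a combination of derivatives of $\delta(\Lambda)$ with constant coefficients. In its weakest form, the proposal of \cite{BBBJ} says that every loop order is single-channel.

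\section{Four-point amplitude at three and four loops}\label{sec:amp}

The interaction is $-\lambda_R\phi^4/4!$, and $\cM$ is the renormalized sum of one-particle irreducible graphs at $p_j^2=0$. As in \cite{BBBJ} we omit corrections to the external legs, which give a factor independent of the kinematics.

We rely on the standard infrared power counting for fixed-angle scattering \cite{Sterman} for the existence of the on-shell limit. Suppose that $n_i$ lines join the $i$th jet to the hard subgraph, and that $m$ and $m'$ soft lines end on the jets and on the hard subgraph. With quartic vertices this region scales as the virtuality to the power $\frac12\sum_i(n_i-1)+\frac12m+m'$. The power is positive except for external self-energies. An additional hard subgraph lowers it by $\frac12$, but requires one more line from each jet. Appendix \ref{app:c} confirms the absence of infrared poles explicitly through three loops.

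A graph with two external legs at the same vertex depends on one invariant, so it is single-channel. Through two loops every graph is of this kind. We first compute the other graphs modulo single-channel terms, and then restore those terms using the renormalization group.

\subsection{The graphs in position space}

Let the external legs end at distinct Euclidean points $x_1,\dots,x_4$, and let $D_{ij}=1/(4\pi^2x_{ij}^2)$. At three loops there are no other vertices. The graphs are the tetrahedron and the six labellings of a box with two double lines, and they sum to
\begin{equation}
\lambda_R^4\Big(K+\frac14\sum_6B\Big),\qquad K=\prod_{i<j}D_{ij},\qquad B=D_{12}^2D_{34}^2D_{14}D_{23}.
\end{equation}
At four loops there is one more vertex $x_0$. The numbers of lines from $x_0$ to the four points can be $(1,1,1,1)$, $(2,1,1,0)$ or $(2,2,0,0)$, since $(3,1,0,0)$ is one-particle reducible. Completing each pattern in all possible ways gives
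\begin{equation}\label{graphs}
\begin{split}
-\lambda_R^5\int d^4x_0\Big[&D_{01}D_{02}D_{03}D_{04}\sum_3\Big(D_{12}D_{23}D_{34}D_{14}+\tfrac14D_{12}^2D_{34}^2\Big)\\
&+\sum_{12}\tfrac12D_{01}^2D_{02}D_{03}\,D_{24}D_{34}\Big(D_{14}D_{23}+\tfrac12D_{12}D_{34}+\tfrac12D_{13}D_{24}\Big)\\
&+\sum_6\tfrac18D_{01}^2D_{02}^2D_{34}^2\big(D_{13}D_{24}+D_{14}D_{23}\big)\Big].
\end{split}
\end{equation}
The first term is the wheel with four spokes. The second factorizes at $x_0$ and is single-channel, so we drop it.

The other terms contain the $\MS$ bubble $[D^2]$, whose Fourier transform is $(2-\ln p^2/\mu^2)/16\pi^2$. As in differential renormalization \cite{FJL}, we treat it as a distribution in four dimensions:
\begin{equation}
[D^2]=\lim_{\omega\to0}\Big[(M^2x^2)^\omega D^2-\frac{1+1/\omega}{16\pi^2}\,\delta^4(x)\Big],\qquad 4M^2=e^{2+2\gamma_E}\mu^2 .
\end{equation}
With $L_{ij}=\ln M^2x_{ij}^2$, we have at separated points
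\begin{equation}
\int d^4x_0\,[D_{01}^2]D_{02}D_{03}=\frac{D_{12}D_{13}}{16\pi^2}(L_{12}+L_{13}-L_{23}),\qquad
\int d^4x_0\,[D_{01}^2][D_{02}^2]=\frac{D_{12}^2}{8\pi^2}(L_{12}-1).
\end{equation}
The first formula is the star-triangle identity with exponents $(2-\omega,1+\frac\omega2,1+\frac\omega2)$. The second follows by Fourier transformation.

So the last two lines of \eqref{graphs} are $K$ and $B$ multiplied by logarithms. Summing over labellings, we find that they combine with the three-loop graphs into $\lambda_R^4$ times the terms of order $g^0$ and $g^1$ of
\begin{equation}\label{E}
\mathcal E(g)=K\,e^{-g\sum_{i<j}L_{ij}}+\frac{1+2g}4\sum_6B\,e^{-g[3(L_{12}+L_{34})+2(L_{14}+L_{23})-2(L_{13}+L_{24})]} .
\end{equation}
The individual four-loop graphs are not conformal, but every term of \eqref{E} is conformal with weight $3+3g$ at each point. This is what makes the calculation tractable.

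For small negative $g$, the function $\mathcal E(g)$ is locally integrable, so $g$ also serves as an analytic regulator. Its Laurent coefficients of order $g^0$ and $g^1$ are distributions that agree with the renormalized graphs at separated points. All the short-distance divergences are logarithmic, so the difference consists of terms with an undifferentiated factor $\delta^4(x_{ij})$. Such terms depend on $p_i$ and $p_j$ only through their sum, and are single-channel. It is therefore enough to transform $\mathcal E(g)$ and the wheel.

\subsection{On-shell transform of a conformal function}

In Symanzik's representation \cite{Sym}, a conformal function with four equal weights $\Delta$ is
\begin{equation}\label{sym}
\mathcal C(x)=\int_0^\infty d^6Y\,\rho(a_1,a_2,a_3)\,e^{-\sum_{i<j}Y_{ij}x_{ij}^2},\qquad a_i=Y_{i4}Y_{jk},
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$ and $\rho$ is homogeneous of degree $\Delta-3$. The monomial $\prod_i(x_{i4}^2x_{jk}^2)^{-\alpha_i}$ has $\rho=\prod_ia_i^{\alpha_i-1}/\Gamma(\alpha_i)^2$. In $d$ dimensions we set
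\begin{equation}
\nu=\Delta-\tfrac d2,\qquad \kappa=\tfrac{3d}2-2\Delta .
\end{equation}
Fourier transforms of conformal four-point functions were studied in \cite{BMS,GMP}. Reference \cite{GMP} extracts the coefficient of the non-analytic terms $(p_j^2)^\nu$, which dominate when $\nu<0$. Here $\nu$ is close to $1$, so these terms vanish on shell at each order in $g$, and we need the value of the transform itself.

The Gaussian integrals over three of the points give, at $p_j^2=0$,
\begin{equation}\label{gauss}
\hat{\mathcal C}=\pi^{3d/2}\int d^6Y\,\rho\,\Psi^{-d/2}\exp\Big(\frac{\sum_is_ia_i}{4\Psi}\Big).
\end{equation}
Here $\Psi$ is the sum of $\prod Y$ over the 16 spanning trees on four vertices, and the usual Feynman continuation is understood. Put $Y_{i4}=yw_i$ and $Y_{jk}=a_i/(yw_i)$, with $w_1+w_2+w_3=1$. Let $W=w_1w_2w_3$ and $\chi=y^2W$. Sorting the trees by the valence of vertex 4, we find
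\begin{equation}
\Psi=y^3W+y\sum_ia_i(1-w_i)+\frac{\sum_iw_ia_ja_k}{yW}
=\frac{\sum_iw_i(\chi+a_j)(\chi+a_k)}{\sqrt{\chi W}},
\end{equation}
and $d^6Y=d^3a\,d\chi\,d^2w/(2\chi W)$.

Now divide the domain into the six sectors $a_i<a_j<a_k$. In each sector write
\begin{equation}
(a_i,a_j,a_k)=\tau^2(r,\,r+\xi,\,r+1),\qquad \chi=\tau^2(X-r),\qquad d^3a=2\tau^5d\tau\,dr\,d\xi .
\end{equation}
Since $s+t+u=0$, the sum $\sum s_ia_i=\tau^2(s_k+\xi s_j)$ does not depend on $r$. The $\tau$ integral gives $4^\kappa\Gamma(\kappa)(-s_k-\xi s_j-i0)^{-\kappa}$ and leaves $\Psi^{-2\nu}$ evaluated at $\tau=1$.

To do the $w$ integral, let $(A_i,A_j,A_k)=(X,X+\xi,X+1)$ and $\Pi(X)=X(X+\xi)(X+1)$. Combine $(\sum w_n/A_n)^{-2\nu}$ with $(\sum w_n)^{-\nu}=1$, using a Feynman parameter $X'-X$. Then use $\int d^2w\,W^{\nu-1}(\sum c_nw_n)^{-3\nu}=\Gamma(\nu)^3(c_1c_2c_3)^{-\nu}/\Gamma(3\nu)$. The result is
\begin{align}
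\hat{\mathcal C}&=\pi^{3d/2}\,4^\kappa\,\Gamma(\kappa)\sum_{j\ne k}\int_0^1d\xi\,\sigma_{kj}(\xi)\,(-s_k-\xi s_j-i0)^{-\kappa},\label{master}\\
\sigma_{kj}(\xi)&=\frac{\Gamma(\nu)^2}{\Gamma(2\nu)}\int_{0<r<X<X'}dr\,dX\,dX'\;\rho\;\frac{(X-r)^{\nu-1}(X'-X)^{2\nu-1}}{[\Pi(X)\Pi(X')]^\nu},\label{density}
\end{align}
with $\rho$ evaluated at $(a_i,a_j,a_k)=(r,r+\xi,r+1)$. This is a spectral representation of Nakanishi's type \cite{Nak} with an explicit density. If $\mathcal C$ is permutation symmetric, the six densities are equal.

The wheel also has the form \eqref{sym}. The star integral is
\begin{equation}
\int\frac{d^4x_0}{x_{01}^2x_{02}^2x_{03}^2x_{04}^2}=2\pi^2\int_0^\infty d^4v\,e^{-\sum_{i<j}v_iv_jx_{ij}^2}.
\end{equation}
Multiplying by the rim $1234$ gives $Y_{13}=v_1v_3$, $Y_{24}=v_2v_4$, and $Y_{ij}>v_iv_j$ on the four rim lines. At fixed $Y$, the variables $\ln v_1v_2$ and $\ln(v_1/v_2)$ then range over intervals of lengths $\ln(a_3/a_2)$ and $\ln(a_1/a_2)$. The range is empty unless $a_2$ is the smallest of the $a_i$. Hence exactly one of the three wheels contributes in each sector. In the normalization where $\lambda_R^4K$ has $\rho=1$, it gives
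\begin{equation}\label{rhoW}
\rho=-g\,\ln\frac{r+\xi}r\,\ln\frac{r+1}r .
\end{equation}
The wheel has no subdivergence, so the way we regulate its pole at $\kappa=0$ affects only a constant.

\subsection{The spectral densities}

We use harmonic polylogarithms \cite{RV},
\begin{equation}
H_{m_1,\dots,m_k}(b)=\sum_{n_1>\dots>n_k\ge1}\frac{b^{n_1}}{n_1^{m_1}\cdots n_k^{m_k}},
\end{equation}
with argument $b=1-\xi$ unless another is stated. For example, $H_1=-\ln\xi$ and $H_2=\Li_2(1-\xi)$.

For $\mathcal E(g)$ we have $d=4$, $\nu=1+3g$ and $\kappa=-6g$. The exponents $\alpha_i$ are $(1+g,1+g,1+g)$ for the tetrahedron, and permutations of $(-2g,1+2g,2+3g)$ for the boxes. Appendix \ref{app:dens} evaluates \eqref{density} in these cases and for \eqref{rhoW}. In the notation used there, the total density through order $g$ is
\begin{equation}\label{Sigma}
\Sigma=e^{6\gamma_Eg}\Big[(1-12g)\sigma_K+g(\sigma_\theta+3\sigma_\eta)+\tfrac14(1-10g)\sigma_B+\tfrac g4\sigma_{B'}-g\sigma_W\Big].
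\end{equation}
Subtracting the value of $(-s_k-\xi s_j-i0)^{-\kappa}$ at $\xi=0$ changes \eqref{master} by single-channel terms, and makes it regular at $g=0$. The remaining contribution to $\cF$ is
\begin{equation}
-g^3\,\Gamma(-6g)\Big(\frac{4M^2}{\mu^2}\Big)^{-6g}\sum_{j\ne k}\int_0^1d\xi\,\Sigma\,\big(e^{6g\ell_{kj}}-e^{6g\ell_k}\big).
\end{equation}
The prefactor is $\frac16g^2\big(1-12g-6\gamma_Eg+O(g^2)\big)$, so Euler's constant cancels. Expanding in $g$, we obtain
\begin{equation}\label{F}
\cF=\frac13\sum_k\sum_{L=0}^4g^LP_L(\ell_k)+\sum_{j\ne k}\int_0^1d\xi\Big[(g^3\sigma_3+g^4\sigma_4)(\ell_{kj}-\ell_k)+3g^4\sigma_3(\ell_{kj}^2-\ell_k^2)\Big]+O(g^5).
\end{equation}
Here $\sigma_3=\sigma_K+\frac14\sigma_B$ and $\sigma_4=-24\sigma_3-\sigma_W+\sigma_\theta+3\sigma_\eta+\frac14\sigma_{B'}+\frac12\sigma_B$. Explicitly,
\begin{align}
\sigma_3={}&\frac{H_2-\zeta_2+\frac14H_1}\xi+\frac{2H_2+H_{1,1}+\frac12H_1}{1-\xi},\label{s3}\\[4pt]
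\sigma_4={}&-24\sigma_3+\frac1\xi\Big[4H_{1,3}-4H_{3,1}-4\zeta_3H_1+6\zeta_4\nonumber\\
&\qquad\qquad+4H_{1,2}-12H_3-4\zeta_2H_1+20\zeta_3+\tfrac32H_{1,1}-\tfrac12H_2+\tfrac12H_1\Big]\nonumber\\
&+\frac1{1-\xi}\Big[4H_{2,1,1}-4H_{1,1,2}-8\zeta_3H_1\nonumber\\
&\qquad\qquad+2H_{1,1,1}-6H_{1,2}-24H_3-2\zeta_2H_1+\tfrac52H_{1,1}-H_2+H_1\Big].\label{s4}
\end{align}
Both densities are finite at $\xi=1$ and grow at most like $\xi^{-1}\ln^2\xi$ at $\xi=0$. The integrals in \eqref{F} therefore converge at every physical angle.

We write $g^3\Phi_3(z)+g^4\Phi_4(z)$ for the integral term of \eqref{F} at $\mu=Q$. To integrate $\Phi_3$, set $w=-s_j/s_i$, so that $\ell_{kj}-\ell_k=\ln[(1-wb)/(1-w)]$. Differentiating in $w$ and expanding in powers of $w$ gives
\begin{equation}\label{Phi3}
\begin{split}
\Phi_3(z)=\sum_w\Big[&-H_{1,3}-H_{2,2}-H_{1,2,1}-H_{2,1,1}-2\zeta_2H_2+3\zeta_3H_1\\
&+\tfrac14\big(H_{1,2}+H_{1,1,1}-H_3-H_{2,1}+2\zeta_2H_1\big)\Big](w-i0),
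\end{split}
\end{equation}
where $w$ runs over $z,\ 1-z,\ \frac1z,\ \frac1{1-z},\ \frac z{z-1},\ \frac{z-1}z$.

\subsection{The single-channel terms}

The Callan--Symanzik equation is
\begin{equation}\label{CS}
\frac{\partial(g\cF)}{\partial\ln Q^2}=\cD\,(g\cF),\qquad \cD=\tfrac12\beta(g)\,\partial_g-2\gamma(g).
\end{equation}
The $\MS$ functions are known (see \cite{KP} and references therein):
\begin{equation}\label{beta}
\begin{split}
\beta&=3g^2-\tfrac{17}3g^3+\big(\tfrac{145}8+12\zeta_3\big)g^4-\big(\tfrac{3499}{48}+78\zeta_3-18\zeta_4+120\zeta_5\big)g^5+\dots,\\
\gamma&=\tfrac1{12}g^2-\tfrac1{16}g^3+\tfrac{65}{192}g^4+\dots .
\end{split}
\end{equation}
The integral term of \eqref{F} satisfies \eqref{CS} by itself to this order, since both sides equal $6g^5\Phi_3$. This checks the counting of graphs. The single-channel part must then satisfy \eqref{CS} too, so
\begin{equation}\label{Pgen}
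\sum_Lg^{L+1}P_L(\ell)=e^{\ell\cD}\big(g+c_1g^2+c_2g^3+c_3g^4+c_4g^5\big).
\end{equation}
The constants $c_1$, $c_2$ and $c_3$ are computed in appendix \ref{app:c}. We find $P_0=1$ and
\begin{equation}\label{PL}
\begin{split}
P_1={}&\tfrac32\ell-3,\\
P_2={}&\tfrac94\ell^2-12\ell+\tfrac{39}2+3\zeta_2,\\
P_3={}&\tfrac{27}8\ell^3-\tfrac{251}8\ell^2+\big(\tfrac{1831}{16}+\tfrac{27}2\zeta_2+6\zeta_3\big)\ell-\tfrac{15437}{96}-45\zeta_2-\tfrac92\zeta_3-\tfrac{15}2\zeta_4,\\
P_4={}&\tfrac{81}{16}\ell^4-\tfrac{277}4\ell^3+\big(409+\tfrac{81}2\zeta_2+27\zeta_3\big)\ell^2\\
&-\big(\tfrac{19611}{16}+296\zeta_2+102\zeta_3+36\zeta_4+60\zeta_5\big)\ell+c_4 .
\end{split}
\end{equation}
Applying \eqref{rule} to \eqref{F} now gives the main result \eqref{main}.

Both two-loop graphs contribute to the logarithms in $P_2$. The graph treated as a constant in \cite{BBBJ} in fact supplies two thirds of the $\ell^2$ term. This does not affect the two-loop conformal structure found there.

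\section{Unitarity of the Mellin amplitude}\label{sec:unit}

The left-hand side of the celestial optical theorem of \cite{BBBJ} is proportional to $\cG(\Lambda,z)-\cG(-\Lambda,z)^*$, which is the transform of $2i\,\mathrm{Im}\,\cF$. The relation is diagonal in the partial waves
\begin{equation}
m_J(s)=\int_0^1dx\,\mathsf P_J(1-2x)\,\cM,\qquad x=1/z,
\end{equation}
where $\mathsf P_J$ is a Legendre polynomial. For identical particles it says that $\mathrm{Im}\,m_J$ is $|m_J|^2/32\pi$ plus a non-negative inelastic term. The imaginary part of a single-channel term depends only on $s$. The spins $J=2,4,\dots$ therefore test the new structure directly.

Let $\cJ=J(J+1)$. The one-loop amplitude gives $m_J=\lambda_Rg/\cJ$, so the elastic term starts at three loops:
\begin{equation}\label{el}
\frac{|m_J|^2}{32\pi}=\frac{\pi\lambda_Rg^3}{2\cJ^2}.
\end{equation}
In \eqref{F}, the difference $\ell_{kj}-\ell_k$ is complex only when $s_j=s$ and $\xi>-s_k/s$. Hence
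\begin{equation}\label{Im}
\mathrm{Im}\,\Phi_3=-\pi\int_x^1\sigma_3\,d\xi-\pi\int_{1-x}^1\sigma_3\,d\xi .
\end{equation}
Using Legendre's equation,
\begin{equation}
\mathrm{Im}\,m_J=-\frac{2\pi\lambda_Rg^3}{\cJ}\int_0^1d\xi\,\Big[\xi(1-\xi)\sigma_K-\tfrac14\ln\xi-\tfrac14\xi\ln\xi\Big]\,\partial_\xi\mathsf P_J(1-2\xi).
\end{equation}
The first term in brackets vanishes at both ends, and its derivative is $\zeta_2+H_2+\frac12\ln^2\xi+2\ln\xi/(1-\xi)$. For even $J\ge2$ these four terms have the Legendre moments $0$, $\cJ^{-2}$, $2S_J\cJ^{-1}-\cJ^{-2}$ and $-4T_J$, where
\begin{equation}
S_J=\sum_{n=1}^J\frac1n,\qquad T_J=\sum_{n>J}\frac{(-1)^{n-1}}{n^2}.
\end{equation}
For the other two terms we use $\int\ln\xi\,\partial_\xi\mathsf P_J=2S_J$ and $\int\xi\ln\xi\,\partial_\xi\mathsf P_J=1/\cJ$. The result is
\begin{equation}
\mathrm{Im}\,m_J=\pi\lambda_Rg^3\Big[\frac1{2\cJ^2}+\frac{S_J-8T_J}{\cJ}+\frac{4S_J}{\cJ^2}\Big].
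\end{equation}
The first term comes from the boxes that have a two-particle cut in the $s$ channel, and it equals \eqref{el} exactly. The rest is the contribution of $2\to4$ scattering. It is positive for every even $J\ge2$, because $S_J\ge\frac32$ and $T_J<\frac19$.

\section{Mellin amplitudes at all loop orders}\label{sec:all}

Define $P_L$ for all $L$ by \eqref{Pgen}, and let $\cF_{\rm sc}=\frac13\sum_{k,L}g^LP_L(\ell_k)$. Both $\cF$ and $\cF_{\rm sc}$ satisfy \eqref{CS} to all orders. By \eqref{F}, their difference is therefore
\begin{equation}
g(\cF-\cF_{\rm sc})=e^{\ln(Q^2/\mu^2)\,\cD}\big[g^4\Phi_3(z)+g^5\Phi_4(z)+O(g^6)\big].
\end{equation}
We expand the exponential using $\cD g^n=\frac32ng^{n+1}-\frac16(17n+1)g^{n+2}+O(g^{n+3})$. The coefficient of $g^L$ in $\cG$ is then
\begin{equation}\label{allL}
\begin{split}
\cG_L={}&f_0\,P_L(\hat\ell)\,\delta(\Lambda)+\binom L3(-3i)^{L-3}\,\Phi_3(z)\,\delta^{(L-3)}(\Lambda)\\
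&+\binom L4(-3i)^{L-4}\Big[\Phi_4(z)-\frac49\,\Phi_3(z)\sum_{n=4}^{L-1}\frac{17n+1}{n(n+1)}\Big]\delta^{(L-4)}(\Lambda)+\dots,
\end{split}
\end{equation}
where the omitted terms have at most $L-5$ derivatives. The five highest coefficients of $P_L$ involve $\beta$ and $\gamma$ through five loops, which are known \cite{KP}. So \eqref{allL} determines the five highest derivatives of $\delta(\Lambda)$ at every loop order. The constant $c_4$ enters only the fifth, as a term independent of $z$.

Equation \eqref{allL} shows that the three highest derivatives have the form proposed in \cite{BBBJ}. We now show that no choice of constants can bring the fourth to that form. When $f_0\,\delta^{(n)}(\Lambda)$ is reduced to derivatives of $\delta(\Lambda)$, the coefficients are polynomials in $\ln z$ and $\ln(z-1)$, or equivalently in $\ln x$ and $\ln(1-x)$. If $\cG_L$ had the proposed form for some $L\ge3$, then $\Phi_3$ would be such a polynomial, and so would its imaginary part.

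However, \eqref{Im}, \eqref{s3} and the reflection formula for the dilogarithm give
\begin{equation}
\frac d{dx}\,\mathrm{Im}\,\Phi_3=\pi\big[\sigma_3(x)-\sigma_3(1-x)\big]=-\frac{3\pi\,\Li_2(x)}{x(1-x)}+\dots,
\end{equation}
where the omitted terms lie in the ring $\mathbb C(x)[\ln x,\ln(1-x)]$. The monodromies around $x=0$ and $x=1$ commute on this ring. They do not commute on $\Li_2(x)$, whose variation around $1$ is a nonzero multiple of $\ln x$. Hence $\Li_2(x)$ is not in the ring, which is a contradiction.

Thus the proposed form fails at every order $L\ge3$. The conclusion does not depend on the scheme. A redefinition of the coupling or of the normalization adds multiples of lower orders to $\cG_L$, and these are single-channel up to terms with at most $L-4$ derivatives.

The same argument shows that no order $L\ge3$ is a polynomial in $\ln(-s)$, $\ln(-t)$ and $\ln(-u)$, even if products of different channels are allowed. The ansatz of \cite{CMMS,AGMMS} is thus correct for the two logarithmic orders at which it is used there, and for one more, but it must be enlarged after that.

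\section{Conclusions and Future Directions}\label{sec:concl}

We have obtained the celestial four-point amplitude of massless $\phi^4$ theory through four loops, and its highest derivatives of $\delta(\Lambda)$ at all loops. The universal factor seen through two loops is the endpoint $\xi=0$ of a family $f_\xi$. At three and four loops the whole family appears, weighted by the polylogarithmic densities $\sigma_3$ and $\sigma_4$.

It is natural to expect a superposition of the $f_\xi$ at every order, but we have not proved this. Formula \eqref{master} applies to conformal integrals with any number of loops. At five loops, however, the running of the coupling should produce terms that are not conformal at separated points, and these need a separate treatment. Since \eqref{master} holds in any dimension, it could also be applied at the Wilson--Fisher fixed point and compared with the conformal amplitude of \cite{GMP}.

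\appendix

\section{Evaluation of the densities}\label{app:dens}

Define
\begin{equation}
U=\ln(1+1/X),\qquad V=\ln(1+\xi/X),\qquad R=\ln(1+X),
\end{equation}
and let $U'$, $V'$, $R'$ and $\Pi'$ denote the same functions at $X'$. Then $X\,dU=-dR$, $\ln\Pi=3R-2U+V$, and
\begin{equation}\label{form}
\xi b\,\frac{(X'-X)\,dX\,dX'}{\Pi\,\Pi'}=dV\,dU'-dU\,dV' .
\end{equation}
At $\nu=1$ this reduces \eqref{density} to
\begin{equation}\label{nu1}
\xi b\,\sigma=\int_{X=0}^\infty A\,(V\,dU-U\,dV),\qquad A(X)=\int_0^X\rho\,dr .
\end{equation}

The substitution $X\to\xi X$ exchanges $U$ and $V$ and inverts $\xi$. In each case below it pairs the terms, so that $\xi b\,\sigma=F(\xi)-\xi^{1+\kappa}F(1/\xi)$. Equivalently,
\begin{equation}\label{FG}
\sigma=\frac F\xi+\frac G{1-\xi},\qquad G(\xi)=F(\xi)-\xi^\kappa F(1/\xi).
\end{equation}
To invert $\xi$ in a polylogarithm, write $H_{m_1,m_2,\dots}$ as the word $\mathtt0^{m_1-1}\mathtt1\,\mathtt0^{m_2-1}\mathtt1\cdots$ and substitute $\mathtt0\to\mathtt0+\mathtt1$, $\mathtt1\to-\mathtt1$.

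We need a short table of integrals over $0<X<\infty$. With $q=1/(1+X)$ we have $R=-\ln q$, $U=-\ln(1-q)$ and $V-U=\ln(1-bq)$. Expanding in $b$ gives
\begin{equation}
\begin{split}
\int V\,dR&=\zeta_2-H_2,\\
e_1\equiv\int RV\,dR=\frac12\int V^2dR&=\zeta_3-H_3,\\
e_2\equiv\int UV\,dR&=2\zeta_3-H_3-H_{2,1},\\
e_3\equiv\int RU\,dV&=H_{1,2}+H_{2,1}+2H_3-\zeta_2H_1-\zeta_3 .
\end{split}
\end{equation}

\paragraph{The tetrahedron.}
Take $\alpha_i=1+\theta$ and $\nu=1+\eta$, so that $\kappa=3\theta-3\eta$. At $\theta=\eta=0$ we have $A=X$, and \eqref{nu1} gives $F_K=-\int V\,dR$. Hence
\begin{equation}
F_K=H_2-\zeta_2,\qquad G_K=2H_2+H_{1,1}.
\end{equation}
To first order we write
\begin{equation}\label{Kexp}
\Gamma(1+\theta)^6\,\sigma=(1-3\theta-3\eta)\,\sigma_K+\theta\,\sigma_\theta+\eta\,\sigma_\eta .
\end{equation}
The term of order $\theta$ has $\rho=\ln\Pi(r)$, so $A=X\ln\Pi-3X+R+\xi\ln(1+X/\xi)$. This gives
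\begin{equation}
F_\theta=-\int V\ln\Pi\,dR+\int R\,(V\,dU-U\,dV)=-5e_1+e_2-2e_3 .
\end{equation}
At $\theta=0$, equations \eqref{density} and \eqref{form} give
\begin{equation}
F=\frac{\Gamma(\nu)^2}{\nu\,\Gamma(2\nu)}\int_{X<X'}dR\,dV'\,\Big[\frac{X(X'-X)^2}{\Pi\,\Pi'}\Big]^\eta .
\end{equation}
The prefactor is $1-3\eta$ to first order. The logarithm of the bracket is $2\ln(X'-X)-(2R-U+V)-(3R'-2U'+V')$. For its first term we use $\int_0^{X'}\ln(X'-X)\,dR=R'^2-\zeta_2+\Li_2(e^{-R'})$. The three terms give
\begin{equation}
F_\eta=(2e_2-4e_1)+(4e_1-e_2)+(7e_1+2e_3)=7e_1+e_2+2e_3 .
\end{equation}
Using \eqref{FG}, including the expansion of $\xi^\kappa$, we obtain
\begin{equation}
\begin{split}
F_\theta&=2\zeta_2H_1-2H_{1,2}-3H_{2,1}-\zeta_3,\\
G_\theta&=\zeta_2H_1-3H_{1,2}-6H_{2,1}-4H_{1,1,1},\\
F_\eta&=-2\zeta_2H_1+2H_{1,2}+H_{2,1}-4H_3+7\zeta_3,\\
G_\eta&=-\zeta_2H_1-H_{1,2}+2H_{2,1}-8H_3+2H_{1,1,1}.
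\end{split}
\end{equation}
Equation \eqref{Sigma} uses $\theta=g$ and $\eta=3g$.

\paragraph{The wheel.}
Here $\rho=UV$. Let $N(X)=\int_0^XV\,dR$. Integration by parts gives $A=XUV+N+\xi\int_0^XU\,d\ln(1+X/\xi)$, so
\begin{equation}
F_W=-\int UV^2dR+\int N\,(V\,dU-U\,dV)=2\int NV\,dU .
\end{equation}
Differentiating under the integral, with $\partial_\xi V=1/(X+\xi)$, we get
\begin{equation}
\frac{dF_W}{d\xi}=-\frac{4e_1}\xi-\frac{2I}b,\qquad I=\int_0^\infty dX\,V\Big[\frac{V-U}X-\frac{\ln\xi}{X(X+1)}\Big].
\end{equation}
One more differentiation gives $dI/d\xi=-\ln^2\xi/b$. Since $I$ vanishes at $\xi=1$, it equals $2H_{2,1}$. Since $F_W$ vanishes at $\xi=0$, we find
\begin{equation}
F_W=4H_{3,1}-4H_{1,3}+4\zeta_3H_1-6\zeta_4,\qquad G_W=4H_{1,1,2}-4H_{2,1,1}+8\zeta_3H_1 .
\end{equation}

\paragraph{The boxes.}
One exponent, $\alpha_0$, is small, so $\rho$ contains the factor $\Gamma(\alpha_0)^{-2}=O(\alpha_0^2)$. At fixed $\xi$ this can be compensated only when $\alpha_0$ belongs to the smallest $a_i$, by poles from $r\to0$ and $X\to0$. The endpoint $\xi=0$ gives no further pole after the subtraction made in section \ref{sec:amp}. In those sectors we may set $r=0$ in the other two factors of $\rho$, and the $r$ integral becomes a Beta function. With $\nu=1+\eta$, we then need
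\begin{equation}
\begin{split}
&\int X^{\alpha_0}(V\,dU-U\,dV)=\frac{H_1}{\alpha_0}-2(H_2+H_{1,1})+O(\alpha_0),\\
&C_\nu(\xi)\equiv\int_0^\infty\frac{X^{\nu-1}\,dX}{[(X+\xi)(X+1)]^\nu}=\frac{H_1-2\eta H_2}b+O(\eta^2).
\end{split}
\end{equation}
The density is
\begin{equation}\label{box}
\sigma_{kj}=\frac{\Gamma(\nu)^2\,e^{2\gamma_E\alpha_0}\,\xi^{\alpha_j-1}}{\Gamma(2\nu)\Gamma(\alpha_j)^2\Gamma(\alpha_k)^2}\Big[\xi^{-\nu}C_\nu-\frac{2\alpha_0}{\xi b}(H_2+H_{1,1})\Big].
\end{equation}
This is exact at $\alpha_0=0$, and otherwise correct to first order in $\alpha_0$ and $\eta$.

For $\alpha_0=-2g$ and $\eta=3g$, the product $\xi b\,\sigma_{kj}$ equals $e^{6\gamma_Eg}(1-12g)$ times
\begin{equation}
\begin{aligned}
&H_1+g(6H_{1,1}-2H_2)&&\text{if }\alpha_j=1+2g,\\
&\xi\big[H_1+g(4H_{1,1}-2H_2)\big]&&\text{if }\alpha_j=2+3g .
\end{aligned}
\end{equation}
As a check, these two expressions are related by the inversion in \eqref{FG} with $\kappa=-6g$. Each sector receives one box of each kind. Their sum is $e^{6\gamma_Eg}(1-12g)(\sigma_B+g\sigma_{B'})$, where
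\begin{equation}
\sigma_B=\frac{H_1}\xi+\frac{2H_1}{1-\xi},\qquad
\sigma_{B'}=\frac{6H_{1,1}-2H_2}\xi+\frac{10H_{1,1}-4H_2}{1-\xi}.
\end{equation}
Including the factor $(1+2g)/4$ from \eqref{E} completes the derivation of \eqref{Sigma}.

\paragraph{Moments.}
The integrals over $0<\xi<1$ are multiple zeta values, which reduce to
\begin{equation}\label{mom}
\int\sigma_K=\zeta_3,\qquad\int\sigma_W=10\zeta_5,\qquad\int\sigma_\theta=-\tfrac94\zeta_4,\qquad\int\sigma_\eta=-\tfrac34\zeta_4 .
\end{equation}
Summed over the six sectors, the first two reproduce the terms $12\zeta_3g^4$ and $-120\zeta_5g^5$ of \eqref{beta}. This is an independent check of both densities.

\section{The constants through three loops}\label{app:c}

We work in $d=4-2\e$, with a factor $e^{\gamma_E\e}$ per loop, and evaluate the single-channel part of each graph at $\ell_k=0$. The triangle with two light-like legs, joined by the line of index $c$, is
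\begin{equation}
T(a,b,c)=\frac{\Gamma(\frac d2-a-c)\,\Gamma(\frac d2-b-c)\,\Gamma(a+b+c-\frac d2)}{\Gamma(a)\,\Gamma(b)\,\Gamma(d-a-b-c)},
\end{equation}
and $c=0$ gives the bubble. Write $[n_1,n_2,\dots]=\prod_i(1-n_i\e)$. To the order needed,
\begin{align}
I_1&=T(1,1,0)=\frac{1-\frac12\zeta_2\e^2-\frac73\zeta_3\e^3}{\e\,[2]},\nonumber\\
I_2&=I_1T(1,1,\e)=\frac{1+\zeta_2\e^2-\frac{26}3\zeta_3\e^3}{2\e^2\,[2,3]},\nonumber\\
I_a&=I_1T(1,\e,0)\,T(1,1+2\e,0)=-\frac{1-\frac32\zeta_2\e^2}{12\e^2\,[\frac32,2,3,4]},\nonumber\\
I_b&=I_1^2\,T(1,1,2\e)=\frac{1+\frac92\zeta_2\e^2-17\zeta_3\e^3}{3\e^3\,[2,2,4]},\nonumber\\
I_c&=\tfrac13I_1^3\,\big(1+\e+\e^2+(14\zeta_3-7)\e^3\big),\nonumber\\
I_d&=\frac{1+\frac92\zeta_2\e^2-35\zeta_3\e^3}{6\e^3\,[2,3,4]} .
\end{align}
The last two are taken from the literature. $I_c$ is the two-loop propagator graph with its central line doubled \cite{BC}, and $I_d$ is the vertex integral $A_{6,3}$ of \cite{GHHS}, both in our normalization.

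For $K$ and $B$, the single-channel part is obtained from \eqref{master} with $\kappa=3\e$ and $\nu=1-2\e$, by setting $\xi=0$ in the last factor. Each propagator carries a factor $\Gamma(1-\e)$. For the tetrahedron, \eqref{Kexp} with $\theta=-\e$ and $\eta=-2\e$, together with \eqref{mom}, gives
\begin{equation}
I_K=\frac{2\zeta_3}\e+18\zeta_3+\frac{15}2\zeta_4 .
\end{equation}
As a check, we can add the angular part at $s=-1$, $t=0$, using $\int\sigma_K\ln[\xi(1-\xi)]=-3\zeta_4$. The finite part becomes $18\zeta_3+3\pi i\zeta_3+3\pi^4/20$, which agrees with \cite{HSS}.

The box has exponents $(0,1-\e,2-2\e)$, so \eqref{box} gives
\begin{equation}
I_B=\frac{\Gamma(3\e)\,\Gamma(1-\e)^4\,\Gamma(1-2\e)^2}{\Gamma(2-2\e)^2\,\Gamma(2-4\e)}\int_0^1d\xi\,(\xi^{\e-1}+1)\,C_{1-2\e}(\xi).
\end{equation}
Since $C_\nu(1/\xi)=\xi^\nu C_\nu(\xi)$, this integral differs by $-6\zeta_3\e+O(\e^2)$ from
\begin{equation}
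\int_0^\infty d\xi\,\xi^{\e-1}C_{1-2\e}(\xi)=\frac{\Gamma(\e)^2\,\Gamma(1-3\e)^2}{\Gamma(1-2\e)^2}.
\end{equation}
Therefore
\begin{equation}
I_B=\frac{1+\frac92\zeta_2\e^2-23\zeta_3\e^3}{3\e^3\,[2,2,4]} .
\end{equation}

With symmetry factors and crossings included, the three loop orders are
\begin{equation}
\begin{split}
\mathcal A_1={}&\tfrac32I_1,\qquad \mathcal A_2=\tfrac34I_1^2+3I_2,\\
\mathcal A_3={}&\tfrac38I_1^3+\tfrac32I_1I_2+\tfrac12I_a+\tfrac32I_b+\tfrac34I_c+6I_d+\tfrac32I_B+I_K\\
={}&\frac{27}{8\e^3}+\frac{629}{24\e^2}+\frac{2241+135\zeta_2+32\zeta_3}{16\e}+\frac{61829}{96}+\frac{1171}{16}\zeta_2-\frac{369}8\zeta_3+\frac{15}2\zeta_4 .
\end{split}
\end{equation}
The renormalized sum is $Z_\phi^2(g_0-\mathcal A_1g_0^2+\mathcal A_2g_0^3-\mathcal A_3g_0^4)$, where \eqref{beta} fixes
\begin{equation}
\begin{split}
\frac{g_0}g&=1+\frac{3g}{2\e}+g^2\Big(\frac9{4\e^2}-\frac{17}{12\e}\Big)+g^3\Big(\frac{27}{8\e^3}-\frac{119}{24\e^2}+\frac{145+96\zeta_3}{48\e}\Big),\\
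Z_\phi^2&=1-\frac{g^2}{12\e}+g^3\Big(\frac1{24\e}-\frac1{12\e^2}\Big).
\end{split}
\end{equation}
All poles cancel. The finite part is $g+c_1g^2+c_2g^3+c_3g^4$, with
\begin{equation}
c_1=-3,\qquad c_2=\frac{39}2+3\zeta_2,\qquad c_3=-\frac{15437}{96}-45\zeta_2-\frac92\zeta_3-\frac{15}2\zeta_4 .
\end{equation}

\end{document}
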